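# Lax and oplax functor categories into higher spans with coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gödicke, Ho and Stern proved that, for $\mathcal C$ with finite limits, functors into $\mathrm{Span}_\infty(\mathcal C)$ and their oplax transformations again form an $(\infty,\infty)$-category of spans. We prove this for spans in any geometric setup, with coefficients in any presheaf of $(\infty,\infty)$-categories, and for both lax and oplax transformations. We deduce that the left adjoint of $\mathrm{Span}_\infty$ is a monoidal functor for the Gray tensor product.

## 1. Introduction

"Category" means $(\infty,1)$-category and "$\omega$-category" means $(\infty,\infty)$-category. We write $\mathcal S$ for spaces, $\mathcal P(-)$ for presheaves and $\otimes$ for the Gray tensor product, with
$$\mathrm{Map}(A,\mathrm{Fun}^{\mathrm{oplax}}(B,G))\simeq \mathrm{Map}(A\otimes B,G)\simeq \mathrm{Map}(B,\mathrm{Fun}^{\mathrm{lax}}(A,G)).$$

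### Previous results

Functors into a $1$-category of spans are described by twisted arrow categories [HHLN]. Riva [Ri] has recently related higher cospans to a higher-dimensional twisted arrow category. For functor $\omega$-categories, the best result I know is that of Gödicke, Ho and Stern [GHS, Theorem 5.1.3]: if $\mathcal C$ has finite limits, then
$$\mathrm{Fun}^{\mathrm{oplax}}(B,\mathrm{Span}_\infty(\mathcal C))\simeq \mathrm{Span}_\infty\big(\mathrm{Fun}^{\mathrm{cart}}(\mathrm{SD}(B),\mathcal C)\big).\tag{1}$$
Here $\mathrm{SD}$ is barycentric subdivision and "cart" imposes higher Segal conditions.

Applications use more general span categories. Six-functor formalisms restrict one leg to a class $E$ [HM]. Classical field theories use spans carrying local systems with values in a higher category [Lu, Hau]. Formula (1) covers neither case.

### New results

Following [HM], a *geometric setup* $(\mathcal C,E)$ is a category with a wide subcategory $E$ such that:

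- base changes of maps in $E$ exist and lie in $E$;
- (*cancellation*) if $g$ and $gf$ lie in $E$, so does $f$.

No other limits are required. A *datum* $\mathfrak C=(\mathcal C,E;F)$ is a geometric setup with an arbitrary functor $F:\mathcal C^{op}\to\mathrm{Cat}_\omega$. A morphism of data is a functor $u$ preserving $E$ and base changes of maps in $E$, together with a transformation $F\to F'u^{op}$.

In §3 we construct an $\omega$-category $\mathrm{Span}(\mathfrak C)$. An $n$-cell is an $n$-fold span in $\mathcal C$ whose maps to the target object lie in $E$, with each object $c$ at level $k$ compatibly labelled by a $k$-cell of $F(c)$. We also define a geometric setup $(\mathcal C^B,E^B)$ of diagrams $(\Theta_{/B})^{op}\to\mathcal C$.

**Theorem A.** For every datum, every $\omega$-category $B$ and $\bullet\in\{\mathrm{lax},\mathrm{oplax}\}$, there is an equivalence
$$\mathrm{Fun}^{\bullet}\big(B,\mathrm{Span}(\mathcal C,E;F)\big)\simeq \mathrm{Span}(\mathcal C^B,E^B;F^B_\bullet),\qquad F^B_\bullet(X)=\int_{x:\theta\to B}\mathrm{Fun}^\bullet\big(\theta,F(X(x))\big),$$
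natural in $B$ and in the datum.

If $\mathcal C$ has finite limits, $E$ is all maps and $F=*$, then $\mathrm{Span}(\mathfrak C)\simeq\mathrm{Span}_\infty(\mathcal C)$ and $\mathcal C^B\simeq\mathrm{Fun}^{\mathrm{cart}}(\mathrm{SD}(B),\mathcal C)$. So (1) is a special case.

**Theorem B.** The category $\mathrm{Fun}^{\mathrm{cart}}(\mathrm{SD}(B),\mathcal S)$ is equivalent to the category of discrete Conduché fibrations over $B$. The Gray product of two discrete Conduché fibrations is a discrete Conduché fibration.

**Theorem C.** The functor $\mathrm{Span}_\infty:\mathrm{Cat}^{\mathrm{lex}}\to\mathrm{Cat}_\omega$ has a left adjoint $\Lambda$. It is a strong monoidal functor from the Gray product to the tensor product of categories with finite limits.

The existence of $\Lambda$ and binary equivalences $\Lambda(A\otimes B)\simeq\Lambda A\otimes\Lambda B$ can be extracted from [GHS]. The new part of Theorem C is the coherent monoidal structure.

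The proofs do not use (1). Results of [GHS] enter only in §6, to compare definitions. For $E$ all maps and $F=*$, our model is the $\Theta$-space of spans of Batanin and Kern [Ba, K]. Our coefficients are the $\Theta$-space analogue of the local systems in [Hau, §6]; we neither prove nor use a formal comparison with that model. Discrete Conduché $\omega$-functors are due to Guetta [Gu] and Loubaton [Lo1]. For their classification by spans in dimension one, compare [AF].

## 2. Cited facts

Large categories such as $\mathcal S$ are handled by enlarging the universe.

### Joyal's category $\Theta$

See [Be], [K, §3] and [Lo1]. Each $\theta\in\Theta$ is the colimit of a zigzag of globes
$$D_{n_0}\leftarrow D_{k_1}\to D_{n_1}\leftarrow\cdots\to D_{n_r},\tag{2}$$
in which leftward maps are target inclusions and rightward maps are source inclusions. The composite of these globes is the *big cell* of $\theta$. Let $P_\theta$ be the poset of cells of the globular set generating $\theta$. The zigzag is cofinal in $P_\theta$.

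Every map in $\Theta$ factors uniquely as an *active* map followed by an *inert* map. Inert maps are the inclusions of globular sets. Active maps preserve the big cell and the last object. If $\theta\to\theta'$ is active, the globular set of $\theta'$ is the iterated pushout of the inert images of the terms of (2).

The category $\mathrm{Cat}_\omega\subset\mathcal P(\Theta)$ consists of the presheaves $G$ that are:

- *Segal*: $G$ takes the colimits (2) to limits;
- *complete*: each $G(D_{n-1})\to G(D_n)$ is a monomorphism onto the invertible $n$-cells.

It is presentable and generated under colimits by the globes.

The Gray product is a biclosed monoidal structure on $\mathrm{Cat}_\omega$ that extends the strict Gray product of strong Steiner complexes [C2]. As in [GHS], we identify it with the complicial Gray product; see [Lo2, §1.4].

### Complexes

A *complex* will mean a finite acyclic regular directed complex in the sense of [Had, HK]. This is a graded poset $P$ with orientation data. Downward closed subsets, called *closed*, are again complexes. Put $\bar p=\{q\le p\}$ and $\partial p=\bar p\setminus\{p\}$.

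Facts (M1)–(M3) are from [HK, §§1, 4–6], [Had] and [St].

**(M1)** There is a strict $\omega$-category $[P]$ whose cells are certain closed subsets, the *molecules*. The $k$-source and $k$-target of $U$ are molecules $\partial_k^-U,\partial_k^+U\subseteq U$. If $\partial_k^+U=\partial_k^-V$, then the $k$-composite is $U\cup V$, and $U\cap V=\partial_k^+U$. Each $\bar p$ is a molecule. Every other molecule is a composite of two strictly smaller ones.

**(M2)** Write $\partial_k=\partial_k^-\cup\partial_k^+$ and $\partial_{-1}=\emptyset$. If $\dim p=n$, then $\partial_{n-1}\bar p=\partial p$, and $\partial_k^-\bar p\cap\partial_k^+\bar p=\partial_{k-1}\bar p$ for $k<n$.

**(M3)** $[P]$ is the gaunt $\omega$-category associated with a strong Steiner complex with basis $P$, so functors $[P]\to[Q]$ are given by chain maps. Complexes and molecules are closed under Gray products. The underlying poset of $P\otimes Q$ is $P\times Q$, and $[P\otimes Q]=[P]\otimes[Q]$. On functors, the Gray product is the tensor product of chain maps. Moreover
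$$\partial_n^\epsilon(U\otimes V)=\bigcup_k\partial_k^\epsilon U\times\partial_{n-k}^{(-1)^k\epsilon}V.\tag{3}$$
Each $\theta=[P_\theta]$ and each oriental $\mathbb O^n$ comes from a complex that is a molecule. For $\mathbb O^n$ the poset is that of the faces of $\Delta^n$.

**(M4)** (Pasting theorem; [C1, Theorems B and C], see also [Ch].) If $p\in P$ is maximal and has dimension $n$, then $[P]\simeq[P\setminus\{p\}]\sqcup_{\partial D_n}D_n$ in $\mathrm{Cat}_\omega$.

For a molecule $U$, the cell $U$ of $[U]$ is its *big cell*, and $\ell U=\partial_0^+U$ is its last object. We write $\ell p=\ell\bar p$. For $x:[U]\to B$, we write $\ell x$ for the object $x(\ell U)$. By (3), $\ell(U\otimes V)=(\ell U,\ell V)$.

## 3. Spans with coefficients

Fix a datum $\mathfrak C$ and regard $\mathcal C$ as a full subcategory of $\mathcal P(\mathcal C)$. For $W\in\mathrm{Cat}_\omega$ put
$$F_W=\mathrm{Map}(W,F(-))\in\mathcal P(\mathcal C).$$
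The functor $W\mapsto F_W$ takes colimits to limits.

Let $B\in\mathcal P(\Theta)$, and write $\theta_x$ for the domain of $x\in\Theta_{/B}$. A functor $X:(\Theta_{/B})^{op}\to\mathcal C$ is *admissible* if:

- **(A1)** $X$ inverts active maps;
- **(A2)** $X(x)$ is the limit of the values of $X$ on the zigzag (2) of $\theta_x$;
- **(A3)** each map $X(x)\to X(\ell x)$ lies in $E$.

Let $\mathcal C^B$ be the category of admissible functors. Let $E^B$ consist of the transformations with all components in $E$.

Target inclusions preserve the last object. So, by (A3) and cancellation, $X$ sends them to maps in $E$. The limit in (A2) is therefore an iterated base change of maps in $E$. In particular, morphisms of data preserve admissibility.

A *labelling* of $X$ is a natural transformation $\xi_x:X(x)\to F_{\theta_x}$. Equivalently, it is a natural family of functors $\theta_x\to F(X(x))$. Let $S(B)$ be the space of admissible $X$ with a labelling.

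The functor $S$ takes colimits of presheaves to limits. Indeed, a pair $(X,\xi)$ is a functor over $\Theta$ from $\Theta_{/B}$ to the comma category of triples $(\theta,c,\theta\to F(c))$. The unstraightening $B\mapsto\Theta_{/B}$ preserves colimits [GHN]. Finally, admissibility is checked on each $\theta\to B$, and a map from $\theta$ to a colimit of presheaves factors through one of its terms.

Hence $S$ is represented by a presheaf on $\Theta$, which we call $\mathrm{Span}(\mathfrak C)$:
$$\mathrm{Map}(B,\mathrm{Span}(\mathfrak C))\simeq S(B).\tag{4}$$

For a complex $P$, let $\mathrm{Dia}(P)$ be the space of pairs consisting of:

- a functor $X:P^{op}\to\mathcal C$ such that every $X(p)\to X(\ell p)$ lies in $E$;
- a natural transformation $\xi_p:X(p)\to F_{[\bar p]}$.

For closed subsets $Q,Q'$, the nerve of $Q\cup Q'$ is the pushout of their nerves over that of $Q\cap Q'$. So $\mathrm{Dia}$ takes unions of closed subsets to pullbacks.

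**Lemma 3.1.** Let $\mathcal X$ have finite limits, and consider functors $(\Theta_{/\theta})^{op}\to\mathcal X$.

(a) Restriction identifies those satisfying (A1) and (A2) with $\mathrm{Fun}(P_\theta^{op},\mathcal X)$.

(b) If $X$ satisfies (A1) and $G$ satisfies (A2), then $\mathrm{Nat}(X,G)\simeq\mathrm{Nat}(X|_{P_\theta},G|_{P_\theta})$.

(c) For $\mathcal X=\mathcal P(\mathcal C)$, a functor as in (a) lies in $\mathcal C^\theta$ if and only if, for all $p\in P_\theta$, $X(p)$ lies in $\mathcal C$ and $X(p)\to X(\ell p)$ lies in $E$.

Consequently, restriction is an equivalence $S(\theta)\simeq\mathrm{Dia}(P_\theta)$.

*Proof.* Let $j:I\subset\Theta_{/\theta}$ be the full subcategory of inert maps. Factorization gives a left adjoint $\pi$ of $j$, which inverts exactly the active maps. So $X$ satisfies (A1) exactly when $X\simeq\pi^*j^*X$, and $\pi^*$ is left adjoint to $j^*$. By cofinality, a functor on $I^{op}$ satisfies (A2) exactly when it is right Kan extended from $P_\theta^{op}$. These two adjunctions give (b).

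For (a), it remains to show that $\pi^*X_0$ satisfies (A2) when $X_0$ is such a Kan extension. Its value at $x$ is the limit over the closed subset of $P_\theta$ determined by $\pi x$. By §2, this subset is the iterated pushout of the closed subsets determined by the terms of the zigzag of $x$. Limits turn these pushouts into pullbacks.

In (c), necessity is clear. Conversely, let $x$ be inert. By cancellation, $X(x)$ is an iterated base change of maps in $E$. So it lies in $\mathcal C$, and its projection to the value on the last globe lies in $E$. This gives (A3) for inert $x$. For general $x$ we have $X(x)\simeq X(\pi x)$ and $\ell x=\ell\pi x$. ∎

An $n$-cell $(X,\xi)\in\mathrm{Dia}(P_{D_n})$ has an *apex* $c$, the value of $X$ at the top element, and a *label* $D_n\to F(c)$. For $n\ge1$ it has two *legs*, the maps from $c$ to the apexes of its source and target.

**Proposition 3.2.** $\mathrm{Span}(\mathfrak C)$ is an $\omega$-category. An $n$-cell with $n\ge1$ is invertible if and only if its legs are equivalences and its label is invertible.

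*Proof.* The Segal condition follows from Lemma 3.1, because $\mathrm{Dia}$ takes unions to pullbacks.

Fix a labelled diagram on $\partial D_{n-1}$, and let $H\in\mathcal P(\mathcal C)$ be its limit. For $k=n-1,n$ put $G_k=H\times_{F_{\partial D_{n-1}}}F_{D_k}$. An $(n-1)$-cell extending the diagram is an object $c\in\mathcal C$ with a map $c\to G_{n-1}$. An $n$-cell extending it, whose legs are equivalences, is an object $c$ with a map $c\to G_n$. The condition involving $E$ is the same in both cases.

Taking identities is composition with $G_{n-1}\to G_n$. Since each $F(c)$ is complete, $S(D_{n-1})\to S(D_n)$ is a monomorphism. Its image consists of the cells with invertible legs and invertible label. It remains to show that every invertible cell has these two properties.

By (A1) and (A2), composition along $(n-1)$-cells composes the spans formed by the legs. Suppose $x\xleftarrow{f}a\to y$ has an inverse with apex $b$, and let $q:a\times_yb\to a$ be the projection. Then $fq$ is an equivalence, so $q$ has a retraction. The first projection $a\times_yb\times_xa\to a$ is an equivalence factoring through $q$, so $q$ has a section. Thus $q$ and $f$ are equivalences. The other leg is symmetric.

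Now take two composable $n$-cells with invertible legs, given by $(X,\xi)\in S(\theta)$ for $\theta=D_n\sqcup_{D_{n-1}}D_n$. The object $c=X(\mathrm{id}_\theta)$ maps by equivalences to the apexes of both cells and of their composite. The functor $\xi_{\mathrm{id}}:\theta\to F(c)$ shows that the label of the composite is the composite of the labels. So an invertible cell has an invertible label. ∎

By (4), $S$ therefore also takes colimits in $\mathrm{Cat}_\omega$ to limits.

## 4. Active functors and face posets

A functor of $\omega$-categories is a *discrete Conduché fibration* if it is right orthogonal to the active maps of $\Theta$. Let $\mathrm{Cond}(B)\subset(\mathrm{Cat}_\omega)_{/B}$ be the full subcategory of these.

Under $\mathcal P(\Theta_{/B})\simeq\mathcal P(\Theta)_{/B}$, condition (A2) for $Z\to B$ says that $Z$ is Segal, and (A1) is the orthogonality condition. Such a $Z$ is automatically complete. Indeed, $Z(D_{n-1})\to Z(D_n)$ is a base change of $B(D_{n-1})\to B(D_n)$, and invertible cells lie over invertible cells. Thus, with $E$ all maps,
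$$\mathcal S^B\simeq\mathrm{Cond}(B).\tag{5}$$

Call a functor *active* if it is left orthogonal to all discrete Conduché fibrations. These two classes form a factorization system [HTT, 5.5.5.7]. So active functors are closed under composition, cobase change and colimits in the arrow category. Also, if $f$ and $gf$ are active, then so is $g$.

**Lemma 4.1.** For closed subsets $Q$ of a complex $P$, we have $[Q]\simeq\mathrm{colim}_{p\in Q}[\bar p]$, and $Q\mapsto[Q]$ takes unions to pushouts.

*Proof.* Extend $p\mapsto[\bar p]$ to a colimit-preserving functor $R:\mathcal P(P)\to\mathrm{Cat}_\omega$. View closed subsets as subterminal presheaves, so that their unions are pushouts. If $p\in Q$ is maximal, (M4) applied to $Q$ and to $\bar p$ gives
$$[Q]\simeq[Q\setminus\{p\}]\sqcup_{[\partial p]}[\bar p].$$
Induction on $|Q|$ now shows that $R(Q)\to[Q]$ is an equivalence. ∎

**Proposition 4.2.**

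(a) For a molecule $U$ in a complex and $n\ge\dim U$, the big cell $D_n\to[U]$ is active. If $\dim p=n$, the attaching map $\partial D_n\to[\partial p]$ is active.

(b) Let $U,V$ be molecules. If $f:[U]\to[V]$ does not factor through $[Q]$ for any proper closed $Q\subset V$, then $f$ is active.

(c) The Gray product of two active functors is active.

*Proof.* (a) The first claim is independent of $n$, because $D_n\to D_{\dim U}$ is active. We induct on $|U|$.

Suppose $U$ is the $k$-composite of smaller molecules $U_1,U_2$. By (M1) and Lemma 4.1, its big cell factors as
$$D_n\to D_n\sqcup_{D_k}D_n\to[U_1]\sqcup_{[U_1\cap U_2]}[U_2]\simeq[U].$$
The first map is active in $\Theta$. The second is a pushout, in the arrow category, of maps that are active by induction.

Suppose instead that $U=\bar p$ and $n=\dim p$. For $k<n$, (M2) identifies $\partial D_{k+1}\to[\partial_kU]$ with
$$D_k\sqcup_{\partial D_k}D_k\to[\partial_k^-U]\sqcup_{[\partial_{k-1}U]}[\partial_k^+U].$$
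The molecules $\partial_k^\pm U$ are smaller than $U$, so induction on $k$ shows that this map is active. For $k=n-1$ it is the attaching map. By (M4), $D_n\to[\bar p]$ is a cobase change of the attaching map.

(b) First we show that $[Q]\to[V]$ is a discrete Conduché fibration for every closed $Q$. It is a monomorphism. Since composites are unions, a functor $\theta\to[V]$ factors through $[Q]$ exactly when the image of its big cell is contained in $Q$. Active maps of $\Theta$ preserve big cells, which gives the lifting property.

Now let $Q\subseteq V$ be the image under $f$ of the big cell of $[U]$. By (a) and orthogonality, $f$ factors through $[Q]$, so $Q=V$. Thus $f$ preserves the big cell. By (a), both $D_n\to[U]$ and its composite with $f$ are active, so $f$ is active.

(c) Let $\alpha:\theta'\to\theta$ be active in $\Theta$, and let $\sigma\in\Theta$. Since $\alpha$ preserves the big cell, the supports of the chains $\alpha(p)$ together have closure $P_\theta$. Hence the supports of the chains $\alpha(p)\otimes q$ together have closure $P_\theta\times P_\sigma$. By (b), $\alpha\otimes\sigma$ is active.

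Taking colimits, $\alpha\otimes W$ is active for every $\omega$-category $W$. By adjunction, $\mathrm{Fun}^{\mathrm{oplax}}(W,-)$ preserves discrete Conduché fibrations. So $-\otimes W$ preserves all active functors. The same argument applies to $W\otimes-$, and (c) follows by composition. ∎

### Extending admissible functors

Let $B$ be an $\omega$-category and $(X,\xi)\in S(B)$. For $c\in\mathcal C$, let $X_c\to B$ correspond under (5) to $\mathrm{Map}(c,X(-))$. For $w:W\to B$ define $\bar X(w)\in\mathcal P(\mathcal C)$ by
$$\bar X(w)(c)=\mathrm{Map}_{/B}(W,X_c).$$
We also write $\bar X(W)$ when $w$ is understood.

The functor $\bar X$ is the right Kan extension of $X$. It takes colimits to limits and inverts active functors. Since $W\mapsto F_W$ is also right Kan extended from $\Theta$, the labelling extends uniquely to $\bar\xi_w:\bar X(w)\to F_W$.

Let $\mathcal M\subset\mathrm{Cat}_\omega$ be the full subcategory of all $[U]$ with $U$ a molecule in a complex. It contains $\Theta$ and is closed under $\otimes$. For $w\in\mathcal M_{/B}$, Proposition 4.2(a) identifies $\bar X(w)$ with the value of $X$ on the big cell. Therefore
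$$\bar X(w)\in\mathcal C,\qquad\text{and}\qquad \bar X(w)\to X(\ell w)\ \text{ lies in }E.\tag{6}$$

Let $\tilde S(B)$ be the space of labelled functors $(\mathcal M_{/B})^{op}\to\mathcal C$ that invert active functors and are admissible on $\Theta_{/B}$. This is functorial in $B$ and in the datum.

**Lemma 4.3.** Restriction $\tilde S(B)\to S(B)$ is an equivalence, with inverse $(X,\xi)\mapsto(\bar X,\bar\xi)$.

*Proof.* Extensions exist by (6). Suppose $\tilde X$ extends $X$ and inverts active functors. The unit $\tilde X\to\bar X$ is an equivalence on globes. Every object of $\mathcal M$ receives an active functor from a globe, so the unit is an equivalence everywhere. Thus the functors in $\tilde S(B)$ are exactly the right Kan extensions of admissible functors. Labellings extend uniquely, as noted above. ∎

The next theorem describes functors out of any complex by diagrams on its face poset, with no limit conditions.

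**Theorem 4.4.** For every complex $P$, restricting $(\bar X,\bar\xi)$ to the subobjects $[\bar p]$ is an equivalence
$$\mathrm{Map}([P],\mathrm{Span}(\mathfrak C))\simeq\mathrm{Dia}(P).$$

*Proof.* This holds for $P=\emptyset$, and for globes by Lemma 3.1. Both sides take unions to pullbacks, so by induction it holds for the boundaries $\partial D_n$.

For general $P$, induct on $|P|$. Choose a maximal element $p$, of dimension $n$, and put $Q=P\setminus\{p\}$. It suffices to compare the fibres over a point $(X,\xi)\in S([Q])\simeq\mathrm{Dia}(Q)$.

By Lemma 4.1, the fibre of $\mathrm{Dia}(P)\to\mathrm{Dia}(Q)$ is the space of objects $c\in\mathcal C$ with a map
$$c\to\bar X([\partial p])\times_{F_{[\partial p]}}F_{[\bar p]},\tag{7}$$
subject, when $n>0$, to the condition that $c\to X(\ell p)$ lies in $E$.

By (M4), the fibre of $S([P])\to S([Q])$ is a fibre of $S(D_n)\to S(\partial D_n)$. By the cases already proved, it is the space of objects $c$ with a map
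$$c\to\bar X(\partial D_n)\times_{F_{\partial D_n}}F_{D_n},\tag{8}$$
subject to the same condition.

Restriction along $(D_n,\partial D_n)\to([\bar p],[\partial p])$ maps the target of (7) to the target of (8). This map is an equivalence, for two reasons. Proposition 4.2(a) gives $\bar X([\partial p])\simeq\bar X(\partial D_n)$. And (M4) gives $F_{[\bar p]}\simeq F_{[\partial p]}\times_{F_{\partial D_n}}F_{D_n}$.

For any extension $X'$ of $X$ to $[P]$, the map $\bar X'([\bar p])\to X'(D_n)$ is a natural equivalence. So the comparison map on fibres, followed by the equivalence from (7) to (8), is the identification (8). Hence the comparison map is an equivalence. ∎

## 5. The equivalence in Theorem A

**Lemma 5.1.** $(\mathcal C^B,E^B)$ is a geometric setup, and base changes of maps in $E^B$ are computed pointwise. A map lies in $E^B$ as soon as its components at objects of $B$ lie in $E$.

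*Proof.* Let $X\to Y$ lie in $E^B$ and let $Y'\to Y$ be any map in $\mathcal C^B$. The pointwise pullback $X'$ exists and satisfies (A1) and (A2). The composite $X'(x)\to Y'(x)\to Y'(\ell x)$ lies in $E$, as does $X'(\ell x)\to Y'(\ell x)$. Cancellation gives (A3). The remaining axioms hold pointwise. The last assertion follows from (A3) and cancellation in the same way. ∎

Let $T(A,B)$ be the space of pairs $(Y,\eta)$, where
$$Y:(\Theta_{/A}\times\Theta_{/B})^{op}\to\mathcal C$$
is admissible in each variable separately, and $\eta_{a,b}:Y(a,b)\to F_{\theta_a\otimes\theta_b}$ is a natural transformation.

**Step 1: $T$ is represented in each variable.** By Lemma 5.1, such a $Y$ is the same as an object of $(\mathcal C^B)^A$. Here we use that the limits in (A2) are iterated base changes of maps in $E^B$, hence pointwise. The space of transformations $\eta$ is
$$\int_{a,b}\mathrm{Map}\big(\theta_a\otimes\theta_b,F(Y(a,b))\big)\simeq\int_a\mathrm{Map}\big(\theta_a,F^B_{\mathrm{oplax}}(Y(a,-))\big).$$
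The same reasoning applies in the other variable. By (4) we obtain natural equivalences
$$\mathrm{Map}\big(A,\mathrm{Span}(\mathcal C^B,E^B;F^B_{\mathrm{oplax}})\big)\simeq T(A,B)\simeq\mathrm{Map}\big(B,\mathrm{Span}(\mathcal C^A,E^A;F^A_{\mathrm{lax}})\big).\tag{9}$$
By Proposition 3.2, $T$ takes colimits in $\mathrm{Cat}_\omega$ to limits in each variable.

**Step 2: the comparison map.** Restrict along $\otimes:\Theta_{/A}\times\Theta_{/B}\to\mathcal M_{/A\otimes B}$. This sends $(X,\xi)\in S(A\otimes B)\simeq\tilde S(A\otimes B)$ to
$$Y(a,b)=\bar X(a\otimes b),\qquad\eta_{a,b}=\bar\xi_{a\otimes b}.$$
We check that $Y$ is admissible in $a$; the variable $b$ is treated identically.

- (A1) holds by Proposition 4.2(c).
- (A2) holds because $-\otimes\theta_b$ preserves colimits and $\bar X$ takes colimits to limits.
- (A3) holds by cancellation, since by (6) both $Y(a,b)$ and $Y(\ell a,b)$ map to $Y(\ell a,\ell b)$ by maps in $E$.

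We obtain a map
$$\Phi:S(A\otimes B)\to T(A,B).$$
It is defined by a zigzag of restrictions, so it is natural in $A$, $B$ and the datum.

**Step 3: $\Phi$ is an equivalence.** Both sides take colimits to limits in each variable. So we may assume $A=D_m$ and $B=D_n$. Put $P=P_{D_m}\otimes P_{D_n}$.

Apply Lemma 3.1(a),(c) to $(\mathcal C^{D_n},E^{D_n})$ and then to $(\mathcal C,E)$, and use the last assertion of Lemma 5.1. This identifies the possible $Y$ with the functors $P^{op}\to\mathcal C$ for which all maps
$$Y(p,q)\to Y(p,\ell q),\qquad Y(p,v)\to Y(\ell p,v)\quad(\dim v=0)$$
lie in $E$. By composition and cancellation, this is equivalent to all maps $Y(p,q)\to Y(\ell p,\ell q)$ lying in $E$.

The functor $(a,b)\mapsto F_{\theta_a\otimes\theta_b}$ satisfies (A2) in each variable. By Lemma 3.1(b), applied twice, giving $\eta$ is equivalent to giving its restriction to $P$. Since $[\overline{(p,q)}]=[\bar p]\otimes[\bar q]$, restriction is an equivalence
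$$T(D_m,D_n)\simeq\mathrm{Dia}(P).$$
Its composite with $\Phi$ is the equivalence of Theorem 4.4. So $\Phi$ is an equivalence.

Combining $\Phi$ with (9) and the Yoneda lemma gives both equivalences of Theorem A. ∎

Theorem A also describes the truncated case, using two squares for each pair of cells in place of the mixed Segal cubes of [GHS, §6.2]. Let $\mathrm{Span}_k(\mathfrak C)\subset\mathrm{Span}(\mathfrak C)$ be the underlying $(\infty,k)$-category.

**Corollary 5.2.** A point $(Y,\eta)\in T(A,B)$ defines a functor $A\to\mathrm{Fun}^{\mathrm{oplax}}(B,\mathrm{Span}_k(\mathfrak C))$ if and only if the following hold for all cells $a:D_m\to A$ and $b:D_n\to B$ with $m+n>k$:

1. The functor $\eta_{a,b}:D_m\otimes D_n\to F(Y(a,b))$ inverts the big cell.
2. For $\epsilon=\pm$ and $\delta=(-1)^m\epsilon$, the map
$$Y(a,b)\to Y(\partial^\epsilon a,b)\times_{Y(\partial^\epsilon a,\partial^\delta b)}Y(a,\partial^\delta b)$$
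is an equivalence. Terms involving the boundary of a $0$-cell are read as terminal presheaves.

*Proof.* Factoring through a subobject can be tested on the maps $D_m\otimes D_n\to A\otimes B$, since $\otimes$ preserves colimits in each variable. By (M4), it can then be tested on the generating cells of $D_m\otimes D_n$. So the condition is that the big cell of each $a\otimes b$ with $m+n>k$ becomes invertible. By (3) and Proposition 4.2(a), the maps in condition 2 are the legs of this cell. Apply Proposition 3.2. ∎

## 6. Comparison with the complicial construction

Let $\mathcal C$ have finite limits, let $E$ be all maps and let $F=*$. We prove the last assertion of Theorem A.

Recall from [GHS] the category $t\Delta$ of simplices $\Delta^n_t$, for $t\in\{\flat,+\}$. It maps to $\mathrm{Cat}_\omega$ by $\Delta^n_t\mapsto\mathbb O^n_t$. Here $\mathbb O^n_\flat=\mathbb O^n$, and $\mathbb O^n_+$ is obtained by inverting the top cell. The poset $\mathrm{sd}\,\Delta^n$ is the opposite of the face poset. A functor on it is *cartesian* for $t=+$ if the two cubes formed by intersections of the even facets, respectively the odd facets, go to limit cubes. For $t=\flat$ there is no condition.

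We use the following facts [GHS, 2.3.3, 4.1.4, 3.5.4]:

- $t\Delta\to\mathrm{Cat}_\omega$ is dense;
- $\mathrm{Map}(\mathbb O^n_t,\mathrm{Span}_\infty(\mathcal C))\simeq\mathrm{Fun}^{\mathrm{cart}}(\mathrm{sd}\,\Delta^n_t,\mathcal C)^\simeq$, naturally on $t\Delta$;
- $\mathrm{Fun}^{\mathrm{cart}}(\mathrm{SD}(B),\mathcal C)\simeq\lim_{\mathbb O^n_t\to B}\mathrm{Fun}^{\mathrm{cart}}(\mathrm{sd}\,\Delta^n_t,\mathcal C)$.

For any category $I$, (4) gives
$$\mathrm{Map}(I,\mathcal C^B)\simeq\mathrm{Map}\big(B,\mathrm{Span}(\mathrm{Fun}(I,\mathcal C))\big).$$
So $B\mapsto\mathcal C^B$ takes colimits of $\omega$-categories to limits. Likewise, Theorem 4.4 gives an equivalence of categories
$$\mathcal C^{\mathbb O^n}\simeq\mathrm{Fun}(\mathrm{sd}\,\Delta^n,\mathcal C).\tag{10}$$

We check that (10) is natural in $[n]\in\Delta$. Restricting $\bar X$ to orientals gives a natural functor $\mathcal C^{\mathbb O^n}\to\mathrm{Fun}((\Delta_{/[n]})^{op},\mathcal C)$. A surjection in $\Delta$ has a section, so it induces an active functor of orientals by Proposition 4.2(b). The restriction therefore lands in the functors that invert surjections. Taking images identifies these with $\mathrm{Fun}(\mathrm{sd}\,\Delta^n,\mathcal C)$, naturally in $[n]$. The resulting functor is (10).

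By Proposition 3.2, applied to each $\mathrm{Fun}(I,\mathcal C)$, the category $\mathcal C^{\mathbb O^n_+}$ is the full subcategory of $\mathcal C^{\mathbb O^n}$ where both legs of the top cell are equivalences. The source and target of that cell are the unions of the facets of the two parities. By Proposition 4.2(a) and Lemma 4.1, their apexes are the limits of the two punctured cubes of intersections. So the condition on the legs is exactly the cartesian condition.

Thus (10) restricts to an equivalence of full subcategories
$$\mathcal C^{\mathbb O^n_t}\simeq\mathrm{Fun}^{\mathrm{cart}}(\mathrm{sd}\,\Delta^n_t,\mathcal C),$$
natural on $t\Delta$. Taking underlying spaces and using density gives $\mathrm{Span}(\mathcal C)\simeq\mathrm{Span}_\infty(\mathcal C)$. Taking limits over $t\Delta_{/B}$ gives $\mathcal C^B\simeq\mathrm{Fun}^{\mathrm{cart}}(\mathrm{SD}(B),\mathcal C)$. This completes the proof of Theorem A. ∎

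## 7. Proofs of Theorems B and C

### Proof of Theorem B

The first assertion follows from (5) and §6.

Let $Z\in\mathrm{Cond}(A)$ and $Z'\in\mathrm{Cond}(B)$. The functor $Y(a,b)=Z(a)\times Z'(b)$ is admissible in each variable, because multiplying by a fixed space preserves pullbacks. Since $\Phi$ is an equivalence, there is a $V\in\mathrm{Cond}(A\otimes B)$ with
$$Y(a,b)\simeq\mathrm{Map}_{/A\otimes B}(\theta_a\otimes\theta_b,V).$$
Evaluation gives a functor over $A\otimes B$,
$$e:\ Z\otimes Z'\simeq\int^{a,b}Y(a,b)\times(\theta_a\otimes\theta_b)\longrightarrow V.$$

Fix $G\in\mathrm{Cat}_\omega$, and give $\mathcal S$ the coefficients $F(c)=G^c$. Then $F_W$ is represented by the space $\mathrm{Map}(W,G)$. A labelling of $V$ is a functor $V\to G$, and a labelling of $Y$ is a functor from the coend to $G$. On labellings, $\Phi$ is precomposition with $e$.

The map $\Phi$ is an equivalence both for $F$ and for trivial coefficients. So it is an equivalence on the spaces of labellings, which are the fibres of the forgetful maps. As $G$ is arbitrary, $e$ is an equivalence. Hence $Z\otimes Z'\to A\otimes B$ is a discrete Conduché fibration. ∎

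**Example.** With these coefficients, $\mathrm{Fam}(G)=\mathrm{Span}(\mathcal S;G^{(-)})$ is the $\omega$-categorical analogue of the category of families in [Lu]. The same coend formula turns Theorem A into
$$\mathrm{Fun}^\bullet(B,\mathrm{Fam}(G))\simeq\mathrm{Span}\big(\mathrm{Cond}(B);\ Z\mapsto\mathrm{Fun}^\bullet(Z,G)\big).$$

### Proof of Theorem C

**The left adjoint.** The factorization system gives a reflection $L:(\mathrm{Cat}_\omega)_{/B}\to\mathrm{Cond}(B)$. For $x\in\Theta_{/B}$, the object $Lx$ corepresents $Z\mapsto Z(x)$. Conditions (A1) and (A2) are stable under limits and filtered colimits of presheaves. So the objects $Lx$ are compact generators of $\mathrm{Cond}(B)$.

Let $K(B)$ be their closure under finite colimits, and put $\Lambda B=K(B)^{op}$. Then
$$\mathrm{Cond}(B)\simeq\mathrm{Ind}\,K(B)=\mathrm{Fun}^{\mathrm{lex}}(\Lambda B,\mathcal S).$$
In other words, restriction along $x\mapsto Lx$ gives an equivalence
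$$\mathrm{Fun}^{\mathrm{lex}}(\Lambda B,\mathcal C)\simeq\mathcal C^B\tag{11}$$
when $\mathcal C=\mathcal S$. The same follows pointwise for presheaf categories. It then follows for every $\mathcal C$ with finite limits, because a left exact functor $\Lambda B\to\mathcal P(\mathcal C)$ lands in $\mathcal C$ exactly when its values on the $Lx$ do.

A functor $f:B\to B'$ induces $f_!Z=L(Z\to B')$. This preserves colimits and sends $Lx$ to $L(fx)$. So $\Lambda$ is a functor and (11) is natural. By (4) and §6, $\Lambda$ is left adjoint to $\mathrm{Span}_\infty$.

For $w\in\mathcal M_{/B}$, Proposition 4.2(a) shows that $Lw$ is equivalent to $L$ of its big cell, so $Lw\in K(B)$. If $u$ corresponds to $X$ under (11), Lemma 4.3 gives
$$\bar X(w)\simeq u(Lw).\tag{12}$$

**The lax monoidal structure.** Let $\mathrm{Cond}\subset\mathrm{Fun}([1],\mathrm{Cat}_\omega)$ be the full subcategory of discrete Conduché fibrations. It contains $\mathrm{id}_{D_0}$, and by Theorem B it is closed under the pointwise Gray product.

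The target functor $\mathrm{Cond}\to\mathrm{Cat}_\omega$ is therefore monoidal. It is also a cocartesian fibration, whose cocartesian edges are the squares that are active on sources. By Proposition 4.2(c), these edges are closed under $\otimes$.

A monoidal cocartesian fibration with this closure property straightens to a lax monoidal functor into categories with the cartesian product [Ra]. So $B\mapsto\mathrm{Cond}(B)$ is lax monoidal, with structure maps $(Z,Z')\mapsto Z\otimes Z'$.

Proposition 4.2(c) and Theorem B give
$$LW\otimes LW'\simeq L(W\otimes W').$$
Hence the structure maps preserve colimits in each variable. They send $(La,Lb)$ to $L(a\otimes b)$, which lies in $K(A\otimes B)$. So they restrict to functors
$$K(A)\times K(B)\to K(A\otimes B)$$
that preserve finite colimits in each variable. Such functors are exactly the multimorphisms defining the tensor product of categories with finite colimits [HA, §4.8.1]. Passing to opposites makes $\Lambda$ a lax monoidal functor to $\mathrm{Cat}^{\mathrm{lex}}$.

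**The structure maps are equivalences.** The unit map is an equivalence, because $K(D_0)$ is the category of finite spaces. Now map $\Lambda A\otimes\Lambda B\to\Lambda(A\otimes B)$ into any $\mathcal C\in\mathrm{Cat}^{\mathrm{lex}}$. By (11) and (12), the induced map on mapping spaces is
$$(\mathcal C^{A\otimes B})^\simeq\to\big((\mathcal C^B)^A\big)^\simeq,\qquad X\mapsto\big((a,b)\mapsto\bar X(a\otimes b)\big).$$
This is the equivalence $\Phi$ of §5. By the Yoneda lemma, $\Lambda$ is strong monoidal. ∎
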